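\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Num}{{\rm Num}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\dv}{{\rm div}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}

\begin{document}
\title[Lifting log Enriques surfaces]{Lifting log Enriques surfaces with their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every log Enriques surface in characteristic $p\geq 13$ lifts to the Witt vectors together with all negative curves and all automorphisms of its minimal resolution. For $p\geq 23$, every klt Calabi-Yau surface pair with standard coefficients and of index at least 2 is log liftable. Both bounds are sharp.
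\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $k$ be an algebraically closed field of characteristic $p$ and let $W$ be its ring of Witt vectors. Following Zhang \cite{Z}, we call a normal projective surface $Z$ a {\it log Enriques surface} if it has klt singularities, $H^1(\cO_Z)=0$ and $K_Z\equiv 0$. We exclude $K3$ surfaces by assuming $K_Z\not\sim 0$. The non-singular ones are the Enriques surfaces. A Coble surface in the sense of Kond\=o \cite{Ko} is the minimal resolution of the log Enriques surface obtained by contracting its boundary components. In these two cases $K_Z$ has order 2, but many other orders occur.

We begin with what is known about the dependence on $p$. The classification of $K3$ surfaces with finite automorphism group was extended to positive characteristic by Vlachos \cite{V}, and that of Enriques surfaces by Martin \cite{Ma}. In odd characteristic no new types appear. Coble surfaces behave differently: six of the nine Coble surfaces with finite automorphism group exist only in characteristic 3 or 5 (Kond\=o \cite{Ko}). Each of these facts is read off from a list. For log Enriques surfaces in general, or for infinite groups, there is no list to compare. One would like to know in which characteristics new singularities, new configurations of curves or new automorphism groups can appear at all. Our main result is the following.

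\begin{theorem}\label{main1}
Assume $p\geq 13$. Let $S$ be the minimal resolution of a log Enriques surface over $k$. Then there is a smooth projective $W$-scheme $\cS$, with special fiber $S$ and geometric generic fiber $\bar S$, having the following properties.

{\rm (1)} Every irreducible curve on $S$ with negative self-intersection number lifts to $\cS$. The isomorphism $\Num(\bar S)\cong\Num(S)$ identifies the nef cones.

{\rm (2)} Every automorphism of $S$ lifts uniquely to $\cS$, and $\Aut(S)\cong\Aut(\bar S)$.
\end{theorem}

By (1), $\bar S$ is the minimal resolution of a log Enriques surface whose singular points have the same dual graphs. Thus for $p\geq 13$ the group $\Aut(S)$, together with its action on the graph of negative curves, is always that of a complex log Enriques surface. This holds whether the group is finite or not, and even when $p$ divides the order of $K_Z$. The theorem is false for $p=11$ (Example \ref{ex11}).

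We can also allow a boundary. By a {\it Calabi-Yau pair} we mean a projective klt surface pair $(Z,\Delta)$ with $K_Z+\Delta\equiv 0$ such that the coefficients of $\Delta$ are standard, that is, of the form $1-1/n$. Its {\it index} is the least positive integer $I$ such that $I(K_Z+\Delta)$ is a principal divisor. The pair is called {\it log liftable} if it has a log resolution which lifts to a smooth projective $W$-scheme together with all exceptional curves and the proper transforms of all components of $\Delta$.

\begin{theorem}\label{main2}
Assume $p\geq 23$. Then every Calabi-Yau pair of index $I\geq 2$ is log liftable.
\end{theorem}

This is false for $p=19$ (Example \ref{ex19}). The assumption $I\geq 2$ is also necessary, because of the supersingular $K3$ surfaces with rational double points of total rank 20 (Shimada and Zhang \cite{SZ}). We do not classify the exceptions in small characteristic.

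Log liftability is known for log del Pezzo surfaces of rank one if $p>5$ (Lacini \cite{La}) and for globally $F$-split surfaces (Bernasconi, Brivio, Kawakami and Witaszek \cite{BBKW}). The closest result is due to Kawakami \cite{Ka}. He proved it for rational log Enriques surfaces when $p$ is larger than a constant which comes from a boundedness theorem and is not explicit. For related bounds on the index see \cite{In}. These results concern finitely many curves and do not treat automorphisms. Liftings were used to study automorphism groups by Lieblich and Maulik \cite{LM} for $K3$ surfaces and by Wang \cite{Wa} for Enriques surfaces.

The proof has two parts. If $p\nmid I$, the canonical covering is birational to a $K3$ or an abelian surface. Jang \cite{J2} lifted a tame automorphism of a $K3$ surface by choosing an eigenline in crystalline cohomology. We apply his idea to the group generated by all automorphisms and by the reflections attached to all $(-2)$-curves. This group is usually infinite, but on the relevant eigenspace it acts through a finite group of order prime to $p$.

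If $p\mid I$, the canonical covering is inseparable and may be non-normal, so the theory of $\mu_n$-actions on $K3$ surfaces (Matsumoto \cite{Mat}) is not available at the outset. The covering defines a logarithmic 1-form, and the main step is to show that its divisor of zeros contains no divisor of non-negative self-intersection (Proposition \ref{key}). A divisor of square zero is excluded by the geometry of Halphen surfaces. A divisor of positive square is excluded by the divisibility of the conductor by $p-1$, a phenomenon which goes back to Tate \cite{Ta}. It follows that there is no obstruction to lifting.

Section \ref{sec2} collects facts on canonical coverings and liftings, and Section \ref{sec3} reduces Theorem \ref{main1} to the terminal model. Section \ref{sec4} contains the two examples. The case $p\nmid I$ is treated in Section \ref{sec5}. We study the logarithmic form in Section \ref{sec6} and complete the proofs in Section \ref{sec7}.

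\section{Preliminaries}\label{sec2}

We assume $p\geq 5$. We use the minimal model program and the abundance theorem for klt surface pairs (Tanaka \cite{T}). In particular the index of a Calabi-Yau pair $(Z,\Delta)$ is finite. We fix a rational 2-form $\omega$ and a rational function $f$ with
$$K_Z=\dv(\omega),\qquad I(K_Z+\Delta)=\dv(f).$$
By the minimality of $I$, $f$ is not an $l$-th power for any prime $l$ dividing $I$.

We denote by $a(E)\in {1\over I}{\bf Z}$ the log discrepancy of a prime divisor $E$ over $Z$. For a curve $\Gamma\subset Z$ we write $a(\Gamma)=1/n_\Gamma$, so that $\Delta=\sum(1-1/n_\Gamma)\Gamma$. Only finitely many exceptional divisors have $a(E)\leq 1$, and any set of them can be extracted by a projective birational morphism.

\begin{lemma}\label{cover}
Write $I=qI'$ where $q$ is a power of $p$ and $p\nmid I'$ $($in characteristic $0$, $q=1)$. Let $Z'$ be the normalization of $Z$ in $k(Z)(f^{1/I'})$. Then the pull back of $K_Z+\Delta$ defines a Calabi-Yau pair $(Z',\Delta')$ of index $q$.

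If $q=1$, then $Z'$ has only rational double points and its minimal resolution $X$ is a $K3$ or an abelian surface. The covering group $G\cong {\bf Z}/I{\bf Z}$ acts on $H^0(K_X)$ by a faithful character. If moreover $I\geq 2$, the multiplicity $m$ of this character in $H^2(X)$ satisfies $m\varphi(I)\leq 21$.
\end{lemma}
\begin{proof}
The covering is tame, so it multiplies each log discrepancy by the ramification index. Along $\Gamma$ this index is the prime-to-$p$ part of $n_\Gamma$. Hence $(Z',\Delta')$ is klt with standard coefficients. Its index is $q$, because $f^{1/I'}$ is not a $p$-th power if $q>1$. If $q=1$, then $\Delta'=0$ and $\omega/f^{1/I}$ trivializes $K_{Z'}$. The inequality holds because a generator of $G$ has an integral characteristic polynomial on $H^2(X)$ and fixes an ample class.
\end{proof}

Let $Y$ be a smooth projective surface with $H^1(\cO_Y)=H^2(\cO_Y)=0$ and let $D$ be a simple normal crossing divisor on it. The infinitesimal automorphisms, the deformations and the obstructions of $(Y,D)$ are given by $H^i(T_Y(-\log D))$ for $i=0,1,2$. The last group is dual to $H^0(\Omega^1_Y(\log D)\otimes K_Y)$. Line bundles extend uniquely to any formal lifting of $Y$ over $W$, so such a lifting is projective. Every $(-1)$-curve lifts, and it can be blown down in the family.

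Next let $X$ be a $K3$ surface and put $H=H^2_{\rm crys}(X/W)$. A {\it period line} is an isotropic direct summand $\ell\subset H$ of rank one whose reduction modulo $p$ is $H^0(K_X)$.

\begin{proposition}\label{period}{\rm (Deligne \cite{D}, Ogus \cite[\S\S 1, 2]{O}; see also \cite{J2})}
The Hodge filtration gives a bijection between the formal liftings of $X$ over $W$ and the period lines. A line bundle extends to the lifting given by $\ell$ if and only if its class is orthogonal to $\ell$. An automorphism extends if and only if it preserves $\ell$.
\end{proposition}

The extension of an automorphism is unique since $H^0(T_X)=0$ (Rudakov and Shafarevich \cite{RS}). A $(-2)$-curve $C$ lifts as soon as $\cO_X(C)$ does, since $H^1(\cO_X(C))=0$.

\begin{proposition}\label{finite}{\rm (Jang \cite{J1})}
The group $\Aut(X)$ acts on the orthogonal complement of $\NS(X)$ in $H\otimes{\bf Q}$ through a finite group.
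\end{proposition}

If $X$ has infinite height, this complement is zero (Charles \cite{Ch}).

\section{Terminal models}\label{sec3}

Let $Z$ be a log Enriques surface and $S$ its minimal resolution. Then $S$ is a rational or an Enriques surface, and the exceptional divisor has simple normal crossings. Write the pull back of $K_Z$ as the sum of $K_S$ and a boundary. We blow up repeatedly the nodes at which the sum of the two coefficients of the boundary is at least 1. We obtain a smooth surface $Y$ and an effective ${\bf Q}$-divisor $N$ with $K_Y+N\equiv 0$, such that every divisor with $a(E)\leq 1$ is a curve on $Y$. We call $Y$ the {\it terminal model} and put $D={\rm Supp}\,N$.

Since $D$ is negative definite, $N$ is the only effective ${\bf Q}$-divisor numerically equivalent to $-K_Y$, and the same holds on $S$. Hence $\Aut(Y)$ preserves $N$, and $\Aut(S)$ is the stabilizer in $\Aut(Y)$ of the exceptional locus of $Y\to S$. By adjunction, a negative curve on $Y$ is a component of $D$, a $(-1)$-curve, or a $(-2)$-curve disjoint from $D$.

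\begin{lemma}\label{reduction}
Assume $H^0(T_Y(-\log D))=0$. Let $\cY$ be a lifting of $Y$ over $W$ to which the components of $D$ and all $(-2)$-curves lift, and let $\bar Y$ be its geometric generic fiber. Then $Y$ and $\bar Y$ have the same nef cone, and specialization defines an injective homomorphism $\Aut(\bar Y)\to\Aut(Y)$. If every automorphism of $Y$ comes from an automorphism of the generic fiber, then Theorem {\rm\ref{main1}} holds for $S$.
\end{lemma}
\begin{proof}
All negative curves on $Y$ lift. Hence a nef class on $\bar Y$ is non-negative on them, and it lies in the closure of the positive cone. So it is nef on $Y$. The converse always holds.

Let $\gamma\in\Aut(\bar Y)$, and replace $W$ by a finite extension over whose fraction field $\gamma$ is defined. Let $\cN$ be the lifting of $N$. The divisor $\cN+Y$ has simple normal crossings and the coefficients of $\cN$ are less than 1. Hence $Y$ is the only divisor with non-positive log discrepancy for $(\cY,\cN+Y)$.

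The map $\gamma$ multiplies a generator of the trivial bundle $I(K_{\cY}+\cN)$ by a constant $c$. Therefore the transforms of the divisor $Y$ by $\gamma^{\pm1}$ have log discrepancies $\pm{\rm ord}(c)/I$. One of these is non-positive, so $\gamma$ preserves the divisor $Y$ and is an isomorphism in codimension one. It sends a relatively ample class to a relatively ample class, because the nef cones agree. Hence it is an automorphism of $\cY$. If it is trivial on $Y$, then it is the identity because $H^0(T_Y(-\log D))=0$.

For the last assertion, blow down in $\cY$ the liftings of the exceptional curves of $Y\to S$.
\end{proof}

\section{Examples}\label{sec4}

\begin{example}\label{ex11} {\bf A log Enriques surface of index 11 in characteristic 11.}

Take a cuspidal plane cubic and a smooth point of it which is not the flex. Blow up this point nine times along the cubic. Let $V$ be the resulting surface and $C\in|-K_V|$ the proper transform of the cubic. The image of the restriction map $K_V^\perp\to{\rm Pic}^0(C)\cong k$ has order 11 and is generated by the image of $K_V$. Hence $V$ is a Halphen surface of index 11 with multiple fiber $11C$.

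Every root of $K_V^\perp/{\bf Z}K_V\cong E_8$ is represented by a class $\alpha$ which is trivial on $C$. Since $\chi(\alpha)=0$, the sequence $0\to\cO(\alpha+K_V)\to\cO(\alpha)\to\cO_C\to 0$ shows that $\alpha$ or $-\alpha$ is effective. So the components of the fibers generate $E_8$, and there is a fiber $\Phi$ of type ${\rm II}^*$.

Let $S$ be the blow-up of the point where the components of $\Phi$ of multiplicities 5 and 6 meet. The proper transform of $\Phi$ belongs to $|-11K_S|$ and consists of two chains. Contracting them, we obtain a log Enriques surface with minimal resolution $S$.

Suppose that $S$ lifts to $W$ together with these chains. Then $V$ lifts together with $\Phi$. The curve $C$ also lifts, since $H^1(\cO_V(C))=0$. Its lifting is a Weierstrass curve $y^2=x^3+ax+b$ with $a,b\in 11W$. It is disjoint from the lifting of $\Phi$, so its normal bundle gives a section $(x,y)$ of order 11. Here $x$ is a unit, because the reduction is a non-zero smooth point.

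The division polynomial has the form
$$\psi_{11}\equiv 11x^{60}+c_1ax^{58}+c_2bx^{57}\mod (a,b)^2.$$
The integers $c_1,c_2$ are divisible by 11, because $\psi_{11}$ has degree 55 in characteristic 11. Thus $0=\psi_{11}(x)\equiv 11x^{60}$ modulo $11^2$, which is absurd.
\end{example}

\begin{example}\label{ex19} {\bf A Calabi-Yau pair of index 2 in characteristic 19.}

The well-known elliptic $K3$ surface $y^2=x^3+t^7x+t$ has discriminant $t^2(4t^{19}+27)$. In characteristic 19 its singular fibers are of type ${\rm II}$, ${\rm III}$ and ${\rm I}_{19}$. Its Weierstrass model is the double covering of the Hirzebruch surface ${\bf F}_4$ branched along a curve $B$ with singular points $A_1$ and $A_{18}$. Thus $({\bf F}_4,{1\over2}B)$ is a Calabi-Yau pair. A lifting of a log resolution would give a $K3$ surface in characteristic 0 with Picard number at least $2+1+18=21$, which is impossible.
\end{example}

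\section{The tame case}\label{sec5}

In this section $p\nmid I$ and $I\geq 2$. We use the notation $Z'$, $X$, $G$, $m$ of Lemma \ref{cover} and denote by $R$ the exceptional divisor of $X\to Z'$.

\begin{lemma}\label{quotient}
Suppose that $X$ has a projective lifting $\cX$ over $W$ to which the action of $G$ and the components of $R$ lift. Then $(Z,\Delta)$ is log liftable.
\end{lemma}
\begin{proof}
The fixed scheme of any subgroup of $G$ is smooth over $W$. Each node of $R$ lifts to a section. This section is fixed by the stabilizer of the node, so it lies on the lifting of every fixed curve through the node.

Blow up these sections. Then the total transform of the lifting of $R$ and the liftings of the fixed curves form a relative simple normal crossing divisor, and the stabilizer of any point preserves each branch through it. Indeed, a smooth curve which is invariant under $g\in G$ and tangent to a fixed curve of $g$ coincides with that curve. Hence the action is \'etale locally a diagonal action on ${\bf A}^2_W$, with the divisor contained in the axes. The quotient is therefore locally toric over $W$. Its minimal toric resolution is the required lifting, since tame quotients commute with reduction modulo $p$.
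\end{proof}

\begin{lemma}\label{eigen}
Let $X$ be a $K3$ surface and let $\Lambda\supset G$ be a group of isometries of $H$ generated by automorphisms and by products of reflections in $(-2)$-curves. Let $M\subset H$ be a $\Lambda$-invariant direct summand whose reduction contains $H^0(K_X)$ and on which the form is zero or unimodular. Assume that $\Lambda$ acts on $M$ through a finite group of order prime to $p$. Then there is a $\Lambda$-invariant period line $\ell\subset M$ on which these products of reflections act trivially. The corresponding lifting is projective.
\end{lemma}
\begin{proof}
The group $\Lambda$ acts on $H^0(K_X)$ by a character, and reflections act trivially because $H^0(K_X)$ is orthogonal to divisor classes. Let $\chi$ be the Teichm\"uller lift of this character. The eigenspace $M_\chi$ is a direct summand whose reduction contains $H^0(K_X)$.

If the form vanishes on $M_\chi$, take any lifting $\ell\subset M_\chi$ of this line. Otherwise $\chi^2=1$ and $M_\chi$ is unimodular, and Hensel's lemma gives an isotropic lifting. Since $\chi$ is non-trivial on $G$, the line $\ell$ is orthogonal to a $G$-invariant ample class.
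\end{proof}

\begin{proposition}\label{tame2}
Theorem {\rm\ref{main2}} holds if $p\nmid I$.
\end{proposition}
\begin{proof}
Let $X$ be a $K3$ surface. Since $R$ has at most 21 components, the order of its Weyl group has no prime factor greater than 19. Apply Lemma \ref{eigen} to $M=H$ and the finite group generated by $G$ and this Weyl group. The line $\ell$ is orthogonal to the components of $R$, so Lemma \ref{quotient} applies.

Let $X$ be an abelian surface. Lift the Hodge filtration to a $G$-invariant direct summand ${\rm Fil}\subset H^1_{\rm crys}(X/W)$. By the theory of Serre-Tate and Grothendieck-Messing \cite{Me}, it defines a formal lifting $\cX$, to which every endomorphism preserving ${\rm Fil}$ extends. A $G$-invariant polarization also extends, because $G$ acts non-trivially on $\bigwedge^2{\rm Fil}$. Each element of $G$ lifts, uniquely up to a translation by the kernel of $\cX(W)\to X(k)$. This kernel is uniquely $I$-divisible. Hence the action of $G$ lifts.
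\end{proof}

\begin{proposition}\label{tame1}
Theorem {\rm\ref{main1}} holds if $p\nmid I$.
\end{proposition}
\begin{proof}
By Lemma \ref{reduction} it suffices to lift $Y$, so we may replace $Z$ by the contraction of $D$. A curve on $X$ with ramification index $e$ lies over a divisor of log discrepancy $1/e$, and hence over a curve on $Y$. This has two consequences. Every component of $R$ is fixed pointwise by a non-trivial element of $G$. Also a section of $T_Y(-\log D)$ gives a $G$-invariant vector field on $X$.

\smallskip
(1) {\bf The case of a $K3$ surface.} Here $H^0(T_Y(-\log D))=0$. Every automorphism of $Y$ multiplies $\omega^I/f$ by a constant, so it lifts to an automorphism of $X$ commuting with $G$. A $(-2)$-curve $C$ disjoint from $D$ splits into $I$ disjoint $(-2)$-curves on $X$. Let $r_C$ be the product of the reflections in these curves. Let $\Lambda$ be generated by all $r_C$ and all the lifted automorphisms. Let $M\subset H$ be the eigenspace of $G$ whose reduction contains $H^0(K_X)$. It has rank $m$. The form on $M$ is zero if $I\geq 3$ and unimodular if $I=2$.

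Since $\Lambda$ commutes with $G$, it preserves $M$. It acts through a finite group on the orthogonal complement of $\NS(X)^G$ in $\NS(X)$, which is negative definite. By Proposition \ref{finite}, its image in ${\rm GL}(M)$ is therefore finite.

Suppose that this image contains an element $\tau$ of order $p$. The $p$-th cyclotomic polynomial is irreducible over $W$, so $m\geq p-1\geq 12$. By Lemma \ref{cover} this forces $I=2$. The fixed locus of $G$ then consists of $n\geq 0$ smooth rational curves, and the Lefschetz formula gives $m=12-n$. Hence $Y$ is an Enriques surface, $p=13$, and $\tau$ acts irreducibly on $M\otimes{\bf Q}$.

If $X$ has finite height, this contradicts the slope decomposition of $M\otimes{\bf Q}$. Otherwise $\NS(X)$ has rank 22 and odd discriminant, and $\NS(X)^G\cong\Num(Y)(2)$. Its orthogonal complement is a module over ${\bf Z}[\zeta_{13}]$ whose discriminant group has 2-part $({\bf Z}/2{\bf Z})^{10}$. This is impossible, because ${\bf Z}[\zeta_{13}]/(2)$ is the field with $2^{12}$ elements.

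Thus Lemma \ref{eigen} gives a period line $\ell\subset M$. It is orthogonal to the components of $R$, since they have non-trivial stabilizers and $G$ acts faithfully on $\ell$. It is orthogonal to the curves over each $C$, since $r_C$ acts trivially on it. Hence all these curves and all our automorphisms lift to $\cX$.

Lemma \ref{quotient} gives a lifting of a log resolution of $Z$. Blowing down to the minimal resolution and blowing up nodes, we obtain a lifting of $(Y,D)$ to which all $(-2)$-curves lift. The lifted automorphisms commute with $G$, so they induce automorphisms of the terminal model on the generic fiber. Now apply Lemma \ref{reduction}.

\smallskip
(2) {\bf The case of an abelian surface.} Since $H^1(\cO_X)^G=0$, a generator $g$ of $G$ has a fixed point, which we take as the origin. Non-trivial elements of $G$ fix no curves, so the eigenvalues of $g$ on $H^1(X)$ are primitive $I$-th roots of unity. In particular there are no invariant vector fields. As $-1$ acts trivially on $H^0(K_X)$, $I$ is odd. Hence $I=3$ or $5$, and in both cases $m=1$.

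Take ${\rm Fil}$ as in the proof of Proposition \ref{tame2}. Then $\bigwedge^2{\rm Fil}$ is a whole eigenspace of $g$, so every automorphism commuting with $g$ preserves ${\rm Fil}$. Such an automorphism has the form $x\mapsto\alpha x+b$ with $\alpha g=g\alpha$ and $b\in\ker(g-1)$. Since $\ker(g-1)$ is killed by $I$, it is \'etale. So both $\alpha$ and $b$ lift, and we conclude as in (1).
\end{proof}

\section{The logarithmic form}\label{sec6}

In this section $p\geq 13$ and $(Z,\Delta)$ is a Calabi-Yau pair whose index is a power $q>1$ of $p$. We assume that it is {\it full}, that is, every divisor whose log discrepancy is the reciprocal of an integer is a curve on $Z$. Any Calabi-Yau pair becomes full after these divisors are extracted.

Each $n_\Gamma$ divides $q$, so the coefficients of $\Delta$ lie in $[12/13,1)$. No sum of such numbers equals 2. It follows that $Z$ is not birationally ruled over an irrational curve. A surface which is not birationally ruled would have $\Delta=0$, only rational double points, and index dividing 12. Hence $Z$ is rational.

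The form $\eta=df/f$ is a non-zero section of $\Omega^1_Z(\log\Delta)$ in codimension one. Let $A$ be its divisor of zeros as a section of this sheaf. Put
$$T=\Spec_Z\bigoplus_{i\in{\bf Z}}\cO_Z(\lfloor i(K_Z+\Delta)\rfloor).$$
This is a threefold with an action of ${\bf G}_m$, and $u=\omega^q/f$ is a unit of weight $q$ on it. Its canonical divisor is the pull back of $K_Z+\Delta$ (Watanabe \cite{W}), and so it is trivial.

\begin{lemma}\label{smooth}
The threefold $T$ is smooth, and the divisor of zeros of $du$ is the pull back of $A$. No point at which $K_Z+\Delta$ has local index $q$ lies on $A$.
\end{lemma}
\begin{proof}
We use the classification of klt surface germs (Koll\'ar \cite[\S 3.3]{K}). Let $z\in Z$. The coefficients of $\Delta$ exceed $5/6$, so on the minimal resolution of $z$ the exceptional curves and the branches of $\Delta$ cross normally. They form either a chain, with the branches of $\Delta$ at its ends, or a tree with one fork $E$.

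In the second case, contract the other exceptional curves. Adjunction gives
$$a(E)\cdot(-E^2)={1\over n_1}+{1\over n_2}+{1\over n_3}-1={1\over l},$$
where $(n_1,n_2,n_3;l)$ is $(2,2,n;n)$, $(2,3,3;6)$, $(2,3,4;12)$ or $(2,3,5;30)$. Moreover $lE^2$ is an integer. For the first type this holds because each branch of order 2 is a single $(-2)$-curve. Thus $1/a(E)$ is an integer, which contradicts fullness.

So the graph is a chain and the germ is toric. Write its complete local ring as the subring of $k[[x,y]]$ spanned by the monomials in a sublattice $L\subset{\bf Z}^2$, with $\Delta$ as the branch divisor. The toric divisor given by a primitive vector $(v_1,v_2)\in L^*$ has log discrepancy $v_1+v_2$. If $(1,1)$ does not generate ${\bf Z}^2/L$, then $L^*$ contains a vector $(s,1-s)$ with $0<s<1$. The primitive vector on its ray again contradicts fullness.

Hence the germ is the quotient by $\mu_r$ acting with weights $(b,c)$, where $b+c=1$ and $r$ is the local index. Over $z$, $T$ has the coordinates $xt^{-b}$, $yt^{-c}$ and the unit $t^r$, where $t=dx\wedge dy$. So $T$ is smooth. If $r=q$, then $u$ restricts to a coordinate on the orbit over $z$, and $du$ does not vanish there.

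Finally $du/u=-\eta$. At a general point of a component of $\Delta$ we have $(b,c)=(0,1)$ and $p\mid r$. The basis $dx$, $d\log(y^r)$ of $\Omega_Z^1(\log\Delta)$ pulls back to $dx$, $d\log(t^r)$, which is part of a basis of $\Omega^1_T$. At a general point of any other curve, $T\to Z$ is smooth. This proves the assertion on $A$.
\end{proof}

We call an integral combination of the divisors $\Gamma/n_\Gamma$ an {\it orbifold divisor}, and we call $\Gamma/n_\Gamma$ a prime one. Orbifold divisors correspond to the invariant divisors on $T$.

\begin{lemma}\label{minus2}
Let $P$ be an orbifold divisor and $E$ a prime orbifold divisor. If $P\cdot E\neq 0$, then $E^2\geq -2|P\cdot E|$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the normalization of the surface in $T$ over $E$, and let $B$ be the normalization of the underlying curve $\Gamma$. Then $\Sigma=\Spec_B\bigoplus_i\cO_B(\lfloor i{\mathfrak d}\rfloor)$ for a ${\bf Q}$-divisor $\mathfrak d$. Since $u$ is a unit, $q\mathfrak d$ is principal. So the denominators $r_j$ of $\mathfrak d$ are powers of $p$, and the largest one $r$ occurs at least twice unless $r=1$.

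Define the degree of an invariant divisor on $\Sigma$ by giving the $j$-th orbit the degree $1/r_j$. Homogeneous rational functions have degree zero, so equivariant line bundles have a degree in ${1\over r}{\bf Z}$. The bundle induced by $P$ has degree $P\cdot\Gamma$, and hence $|P\cdot\Gamma|\geq 1/r$. On the other hand, adjunction on $T$ and the formula of \cite{W} give
$$E\cdot\Gamma\geq\deg K_\Sigma\geq -2+\sum_j\Bigl(1-{1\over r_j}\Bigr)\geq-{2\over r}.$$
Dividing by $n_\Gamma$, we obtain the assertion.
\end{proof}

Let $X\subset T$ be the surface $u=1$. It is integral, $\omega_X\cong\cO_X$, and $X\to Z$ is purely inseparable of degree $q$. By Lemma \ref{smooth}, orbifold divisors pull back to Cartier divisors on $X$. Let $X^\nu$ be the normalization and $\mathfrak C$ its conductor divisor, so that $K_{X^\nu}+\mathfrak C\sim 0$.

\begin{lemma}\label{conductor}
The coefficients of $\mathfrak C$ are divisible by $p-1$, and $\mathfrak C\geq {p-1\over p}A$ on $X^\nu$.
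\end{lemma}
\begin{proof}
The product $X\times{\bf G}_m$ is the covering $s^q=u$ of $T$. We work at the generic point of a divisor of $T$, with uniformizer $x$, and first adjoin a $p$-th root of $u$. After subtracting a $p$-th power from $u$, the equation becomes $s^p=x^jw$ with $w$ a unit. We may assume that either $p\nmid j$, or $p\mid j$ and the residue of $w$ is not a $p$-th power.

In the first case $du$ has order $j-1$, the ramification index is $p$, and the conductor has coefficient $(p-1)(j-1)$. In the second case these three numbers are $j$, $1$ and $(p-1)j/p$. So the conductor of this step is divisible by $p-1$ and equals ${p-1\over p}\dv(du)$. Now normalize and repeat with the $p$-th root of $u$. The conductor $\mathfrak C$ is the sum of the pull backs of the conductors of these steps.
\end{proof}

\begin{proposition}\label{key}
Every orbifold divisor $P$ with $0<P\leq A$ has $P^2<0$.
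\end{proposition}
\begin{proof}
Let $P$ be a minimal counterexample. If $P\cdot E<0$ for a prime component $E$, then $P\neq E$ and $(P-E)^2\geq P^2$ by Lemma \ref{minus2}. Hence $P$ is nef.

\smallskip
(1) {\bf The case $P^2>0$.} Let $\tilde X$ be the minimal resolution of $X^\nu$. In this case we take all intersection numbers on $\tilde X$. Write the pull back of $K_{X^\nu}+\mathfrak C$ as $K_{\tilde X}+\tilde{\mathfrak C}$. Since $\mathfrak C-{p-1\over p}P$ is effective and the resolution is minimal, we have
\begin{equation}\label{anti}
-K_{\tilde X}\sim\tilde{\mathfrak C}\geq{p-1\over p}P.
\end{equation}
Thus $\tilde X$ is birationally ruled. It is also unirational, so it is rational. It is not ${\bf P}^2$, since $\tilde{\mathfrak C}$ has a coefficient at least $p-1$. Let $C$ be a general fiber of a ruling of $\tilde X$ and put $\lambda=P\cdot C$. As $P$ is big and $\tilde{\mathfrak C}\cdot C=2$, (\ref{anti}) gives $\lambda=1$ or $2$.

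We claim that
\begin{equation}\label{ruled}
-K_{\tilde X}\cdot P\leq {P^2\over\lambda}+2\lambda,\quad\hbox{with equality if }\lambda=1.
\end{equation}
On a Hirzebruch surface equality holds for every class of fiber degree $\lambda$. Since $P$ is nef, its multiplicity $\mu$ at each blown-up point satisfies $0\leq\mu\leq\lambda$. The blow-up decreases the left side by $\mu$ and the right side by $\mu^2/\lambda$, and the claim follows. Note also that $-K_{\tilde X}\cdot P=\mathfrak C\cdot P$ is a positive multiple of $p-1$, by Lemma \ref{conductor}.

If $\lambda=2$, then (\ref{anti}) and (\ref{ruled}) give ${12\over13}P^2\leq{1\over2}P^2+4$. Hence $P^2\leq 9$ and $-K_{\tilde X}\cdot P\leq 8<p-1$, a contradiction.

Assume $\lambda=1$. Write $P=\sum\mu_iE_i$ with prime orbifold divisors $E_i$. On $X^\nu$ we have $E_i=e_i\Gamma_i$, where $\Gamma_i$ is a curve and $e_i$ is a power of $p$. The proper transform of $\Gamma_i$ has coefficient at least $p-1$ in $\tilde{\mathfrak C}$, so it lies in a fiber. Hence $P\cdot\Gamma_i$ is 0 or 1. Let $J$ be the set of indices for which it is 1. By (\ref{ruled}),
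$$0\equiv P^2+2=\sum_{i\in J}\mu_ie_i+2\equiv\sum_{i\in J}\mu_i+2\pmod{p-1}.$$
Thus $\sum_{i\in J}\mu_i\geq p-3>4$. Choose $i\in J$ with $e_i$ minimal. Then $P\neq E_i$, $P^2>4e_i$ and $P\cdot E_i=e_i$. Lemma \ref{minus2} gives $(P-E_i)^2\geq P^2-4e_i>0$, which contradicts the minimality of $P$.

\smallskip
(2) {\bf The case $P^2=0$.} By abundance for $(Z,\Delta+\varepsilon P)$, $P$ defines a fibration $Z\to{\bf P}^1$, and ${\rm Supp}\,A$ contains a whole fiber. Since $\Delta$ cannot have degree 2 on a general fiber, $\Delta$ is vertical and the fibration is elliptic.

Its relatively minimal model $V$ is a Halphen surface of some index $h\geq 1$. Thus $-K_V\sim\Phi_0$, where $h\Phi_0$ is a fiber, and the other fibers $\Phi_i$ are not multiple. If $h=1$ we take $\Phi_0$ to be a general fiber. The boundary induced on $V$ is effective, vertical and numerically equivalent to $\Phi_0$. So it is $c_0\Phi_0+\sum_{i\geq1}c_i\Phi_i$, with $0\leq c_i<1$ and
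\begin{equation}\label{sum}
\sum_{i\geq 1}c_i={1-c_0\over h}.
\end{equation}
For $i\geq1$ we have $qc_i\in{\bf Z}$, since $\Phi_i$ has a reduced component. Over each fiber there is a curve of $Z$, whose log discrepancy is 1 or at most $1/13$. This restricts the non-zero $c_i$, $i\geq1$, as follows.

(a) $c_i\geq 1/11$. Otherwise $(V,c_i\Phi_i)$ is terminal, because $\Phi_i$ has multiplicity at most 11 at every point. The components of $\Phi_i$ then have log discrepancies strictly between $5/11$ and 1, which is impossible.

(b) $c_i>1/2$ if $\Phi_i$ is reduced. Indeed $c_i\neq 1/2,1/3$. If $c_i<1/2$, the pair is terminal, after one blow-up when $\Phi_i$ has type ${\rm IV}$ and $c_i>1/3$. All components of the fiber then have log discrepancies strictly between $1/2$ and 1.

By (a) and (\ref{sum}), $h\leq 11$. Suppose $h>1$. Then $p\nmid h$, so $\Phi_0$ is of type ${\rm I}_n$ with $n\geq 0$, and $(V,\Phi_0)$ is log canonical. A divisor over $\Phi_0$ with $a(E)\leq 1$ therefore has $a(E)=(1-c_0)\,{\rm ord}_E\Phi_0$. Hence $1-c_0$ is the reciprocal of an integer, and (\ref{sum}) gives $h\mid q$. This is impossible, so $h=1$ and $\sum c_i=1$.

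Suppose that at least three $c_i$ are non-zero. By (b), two of the corresponding fibers are not reduced. They account for the whole Euler number 12, so the third fiber is smooth and its coefficient is at least $12/13$. This contradicts (a). Hence exactly two $c_i$ are non-zero, and their denominator is $q$. We may thus take $f=t^d$, where $t$ is a coordinate on ${\bf P}^1$ and $p\nmid d$.

A reduced component of a fiber over $t\neq0,\infty$ has log discrepancy 1. It is therefore a curve on $Z$, and $\eta$ does not vanish along it. A reduced component of the fiber over $0$ or $\infty$ has a log discrepancy with denominator $q$. Its center on $Z$ has local index $q$, so it is disjoint from $A$ by Lemma \ref{smooth}. Thus ${\rm Supp}\,A$ contains no whole fiber, a contradiction.
\end{proof}

In the following, sections are taken outside a finite subset of $Z$.

\begin{corollary}\label{vanishing}
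{\rm (1)} The sheaf $\Omega^1_Z(\log\Delta)\otimes K_Z$ has no non-zero section.

{\rm (2)} No non-zero section of $T_Z(-\log\Delta)$ is annihilated by $\eta$.
\end{corollary}
\begin{proof}
Let $\theta$ be a section as in (1). Then $\theta\wedge\eta$ is a section of $2K_Z+\lceil\Delta\rceil\leq 2(K_Z+\Delta)$. It vanishes, because $2(K_Z+\Delta)$ is numerically trivial and not principal. So $\theta$ is a section of $\cO(A+K_Z)$. A section as in (2) is a section of $\cO(A-K_Z-\lceil\Delta\rceil)$.

Suppose that the section is non-zero. Add $\Delta$ to its divisor in the first case, and $\lceil\Delta\rceil-\Delta$ in the second. We obtain an effective orbifold divisor $Q\sim A\pm(K_Z+\Delta)$. Then $Q\equiv A$ and $Q\neq A$. Removing the common part of $A$ and $Q$, we get non-zero effective divisors $P\equiv P'$ without common components, where $P\leq A$. Hence $P^2=P\cdot P'\geq 0$, which contradicts Proposition \ref{key}.
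\end{proof}

\section{The wild case}\label{sec7}

\begin{proposition}\label{wild2}
If $p\geq 23$, then the index of a Calabi-Yau pair is prime to $p$.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{cover} gives a Calabi-Yau pair $(Z,\Delta)$ whose index is a power $q>1$ of $p$, and we may assume that it is full. Let $Y$ be a log resolution, and let $D$ be the union of the exceptional curves and the proper transform of $\Delta$. The surface $Y$ is rational, and $H^2(T_Y(-\log D))=0$ by Corollary \ref{vanishing}, (1). Hence $(Y,D)$ lifts to $W$.

The liftings of the exceptional curves have the same intersection matrix, so they can be contracted. We obtain a rational Calabi-Yau pair in characteristic 0. Its index is again $q$, because on a rational surface the index is the common denominator of the log discrepancies of the components of $D$. Lemma \ref{cover} gives $p-1\leq\varphi(q)\leq 21$, a contradiction.
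\end{proof}

\begin{proposition}\label{wild1}
Let $Z$ be a log Enriques surface whose index is divisible by $p\geq 13$, and let $(Y,D)$ be as in Section {\rm\ref{sec3}}. Then $H^i(T_Y(-\log D))=0$ for all $i$, and there are no $(-2)$-curves disjoint from $D$.
\end{proposition}
\begin{proof}
Let $(Z_1,\Delta_1)$ be the full pair obtained from the covering in Lemma \ref{cover}. A curve $\Gamma$ on $Z_1$ with ramification index $e$ lies over a divisor of log discrepancy $1/(en_\Gamma)$, and hence over a curve on $Y$. This curve belongs to $D$ exactly when $e>1$ or $\Gamma\subset\Delta_1$. If $e>1$, the pull back of a regular 2-form vanishes along $\Gamma$. So a section of $\Omega^1_Y(\log D)\otimes K_Y$ pulls back to a section of $\Omega^1_{Z_1}(\log\Delta_1)\otimes K_{Z_1}$. By Corollary \ref{vanishing}, (1), $H^2(T_Y(-\log D))=0$. In particular $(Y,D)$ lifts to $W$.

We use this lifting to compute two numerical invariants, working for the moment over ${\bf C}$. Since $\varphi(I)\geq 12$, Lemma \ref{cover} shows that $X$ is a $K3$ surface and $m=1$. The preimage of $U=Y\setminus D$ in $X$ is the locus where $G$ acts freely. The cohomology of its complement contains no faithful character of $G$. Hence $H^*(U,{\mathcal L})$ is one-dimensional, and lies in degree 2, for the local system $\mathcal L$ given by any faithful character.

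We have $I(K_Y+D)\sim I(D-N)$, and the coefficients of $D-N$ lie strictly between 0 and 1. By Esnault and Viehweg \cite[\S 3]{EV}, for one such $\mathcal L$ there is a spectral sequence
$$H^j(Y,\Omega_Y^i(\log D)\otimes\cO_Y(-K_Y-D))\Longrightarrow H^{i+j}(U,{\mathcal L})$$
which degenerates at $E_1$. The term with $(i,j)=(2,0)$ is $H^0(\cO_Y)$, so all the other terms vanish. The sheaf with $i=1$ is $T_Y(-\log D)$. Therefore
\begin{equation}\label{chi}
\chi(T_Y(-\log D))=0,\qquad c_2(\Omega^1_Y(\log D))=e(U)=1.
\end{equation}
These equalities also hold on the special fiber, to which we now return.

Let $\delta$ be a section of $T_Y(-\log D)$. The form $\eta=df/f$ is a section of $\Omega^1_Y(\log D)$, so $\eta(\delta)$ is a constant. By (\ref{chi}), $\eta$ has a zero, and hence $\eta(\delta)=0$. Since the covering is tame, $\delta$ lifts to a section of $T_{Z_1}(-\log\Delta_1)$. Thus $\delta=0$ by Corollary \ref{vanishing}, (2). Now (\ref{chi}) gives $H^1(T_Y(-\log D))=0$.

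Finally suppose that $C$ is a $(-2)$-curve disjoint from $D$. Then $K_Y$ is trivial on $C$. The residue sequence
$$0\to\Omega^1_C\to\Omega^1_Y(\log C)|_C\to\cO_C\to0$$
does not split, because its class is $\pm C^2\neq0$ in $k$. So every section of $\Omega^1_Y(\log(D+C))\otimes K_Y$ has zero residue along $C$, and hence $H^2(T_Y(-\log(D+C)))=0$. Consequently $H^1(T_Y(-\log D))=0$ maps onto $H^1(\cO_C(C))\neq0$, which is absurd.
\end{proof}

In the situation of Proposition \ref{wild1}, $(Y,D)$ has a lifting over $W$ which is unique up to a unique isomorphism. Every automorphism of $Y$ preserves $D$, and therefore extends to this lifting. Hence Lemma \ref{reduction} applies. Together with Proposition \ref{tame1}, this proves Theorem \ref{main1}. Theorem \ref{main2} follows from Propositions \ref{tame2} and \ref{wild2}.

\begin{thebibliography}{99}

\bibitem{BBKW} F. Bernasconi, I. Brivio, T. Kawakami, J. Witaszek, {\it Lifting globally $F$-split surfaces to characteristic zero}, J. Reine Angew. Math. {\bf 815} (2024).

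\bibitem{In} {\it Bounds on the index of log Calabi-Yau surfaces}, preprint, arXiv:2612.50421.

\bibitem{Ch} F. Charles, {\it The Tate conjecture for $K3$ surfaces over finite fields}, Invent. Math. {\bf 194} (2013).

\bibitem{D} P. Deligne, {\it Rel\`evement des surfaces $K3$ en caract\'eristique nulle}; {\it Cristaux ordinaires et coordonn\'ees canoniques}, Lecture Notes in Math. {\bf 868}, Springer, 1981.

\bibitem{EV} H. Esnault, E. Viehweg, {\it Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{J1} J. Jang, {\it The representations of the automorphism groups and the Frobenius invariants of $K3$ surfaces}, Michigan Math. J. {\bf 65} (2016).

\bibitem{J2} J. Jang, {\it A lifting of an automorphism of a $K3$ surface over odd characteristic}, Int. Math. Res. Not. (2017).

\bibitem{Ka} T. Kawakami, {\it Bogomolov-Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. {\bf 409} (2022).

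\bibitem{K} J. Koll\'ar, {\it Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{Ko} S. Kond\=o, {\it Coble surfaces with finite automorphism group}, Rend. Circ. Mat. Palermo (2) {\bf 71} (2022).

\bibitem{La} J. Lacini, {\it On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. {\bf 442} (2024).

\bibitem{LM} M. Lieblich, D. Maulik, {\it A note on the cone conjecture for $K3$ surfaces in positive characteristic}, Math. Res. Lett. {\bf 25} (2018).

\bibitem{Ma} G. Martin, {\it Enriques surfaces with finite automorphism group in positive characteristic}, Algebr. Geom. {\bf 6} (2019).

\bibitem{Mat} Y. Matsumoto, {\it On $\mu_n$-actions on $K3$ surfaces in positive characteristic}, Nagoya Math. J. {\bf 249} (2023).

\bibitem{Me} W. Messing, {\it The crystals associated to Barsotti-Tate groups}, Lecture Notes in Math. {\bf 264}, Springer, 1972.

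\bibitem{O} A. Ogus, {\it Supersingular $K3$ crystals}, Ast\'erisque {\bf 64} (1979).

\bibitem{RS} A. N. Rudakov, I. R. Shafarevich, {\it Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 40} (1976).

\bibitem{SZ} I. Shimada, D.-Q. Zhang, {\it Dynkin diagrams of rank $20$ on supersingular $K3$ surfaces}, Sci. China Math. {\bf 58} (2015).

\bibitem{T} H. Tanaka, {\it Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. {\bf 216} (2014).

\bibitem{Ta} J. Tate, {\it Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. {\bf 3} (1952).

\bibitem{V} A. Vlachos, {\it $K3$ surfaces with finite automorphism group in positive characteristic}, arXiv:2610.35899.

\bibitem{Wa} L. Wang, {\it On automorphisms and the cone conjecture for Enriques surfaces in odd characteristic}, Math. Res. Lett. {\bf 28} (2021).

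\bibitem{W} K. Watanabe, {\it Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. {\bf 83} (1981).

\bibitem{Z} D.-Q. Zhang, {\it Logarithmic Enriques surfaces}, J. Math. Kyoto Univ. {\bf 31} (1991).

\end{thebibliography}

\end{document}
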